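# Optimal multi-detector discrimination between elliptical and nonelliptical gravitational-wave burst polarizations

Claude

*Autonomous unpublished manuscript*

**Abstract.** A tensor-polarized gravitational-wave (GW) burst is elliptically polarized if its polarization state does not depend on frequency. Departures from this behavior are currently assessed with the *BayesWave* Bayes factor between an elliptical model ($E$) and a relaxed model ($R$). That statistic has no false-alarm guarantee, and injections show that it misses slightly nonelliptical signals. Here a test is constructed whose false-alarm probability in known Gaussian noise is controlled for every waveform, sky location and signal-to-noise ratio $\rho$. It detects polarization changes of order $1/\rho$. As $\rho\to\infty$, its power comes arbitrarily close to the best that any valid test can guarantee without knowing the waveform. We determine this limit, including its constant. We also prove that three pairwise nonaligned detectors prevent a sky error from disguising a nonelliptical burst as an elliptical one, whereas two do not, and we bound the fraction of the nonellipticity that a sky error can hide. The same construction gives simultaneous confidence bands for the fractional polarizations. All results are analytic.

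## I. Introduction

General relativity allows two GW polarizations, plus and cross. Their complex ratio is constant for the dominant harmonic of a nonprecessing binary black hole (BBH). It varies across the signal if the orbit precesses [1,2]. A detector network can therefore probe the dynamics of a source without a model of its waveform.

Several methods reconstruct the two polarizations [3–6]. *BayesWave* does so with sums of wavelets, using either an elliptical model $E$ or a relaxed model $R$ [6]. The recent *MaxWave* signal algorithm assumes elliptical polarization [7].

The closest earlier work is that of Lee, Doshi, Millhouse and Melatos [8]. They studied the Bayes factor $\mathcal B_{R,E}$ and the overlap $\mathcal O_{R,E}$ between the two reconstructions, using BBH injections with network signal-to-noise ratio (SNR) near 50. With two, three and four detectors, respectively 5%, 17% and 20% of their precessing injections gave $\ln\mathcal B_{R,E}>0$ and $\mathcal O_{R,E}<0.98$. They concluded that these metrics flag strong nonellipticity but do not resolve slight nonellipticity. They also found that larger networks recover Stokes parameters better.

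This paper treats the slightly nonelliptical case for unknown waveform and sky location. We give a test with a guaranteed false-alarm probability (Theorem 1), compute its power (Theorem 2), and prove a matching bound for all tests (Theorem 3). We then establish the role of the third detector (Theorem 4) and construct error bands for the Stokes parameters (Theorem 5).

Several tools come from other fields. Conditioning a score statistic on the fitted signal is an idea of Kleibergen and Moreira [9,10]. Screening nuisance parameters with a preliminary confidence set follows Refs. [11,12]. The weight $s/(1+s)$ below, and the special role of Gaussian waveforms, are familiar from array processing [13]. The converse uses Wald's method of averaging over a sphere of alternatives [14]. To our knowledge, neither the resulting detection limit for nonellipticity nor the three-detector bound has been obtained before.

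Section II defines the models, and Section III specifies the signals for which power is computed. Section IV compares $R$ with $E$. Section V treats Stokes parameters, and Section VI concludes. The longer proofs are in the appendices.

## II. Data and signal models

Consider $M\ge2$ detectors and $n$ evenly spaced frequencies $f_k$ covering a fixed band. We adopt the standard Gaussian noise model, with known power spectral densities (PSDs) $S_I(f)$ that are continuous and positive. The PSDs may differ between detectors. With constants absorbed into $h=(\tilde h_+,\tilde h_\times)^T$, the whitened data are

$$
d_k=D(f_k,\Omega)\,\mathbf F(\Omega)\,h(f_k)+z_k,\qquad D=\operatorname{diag}\!\left[\frac{e^{2\pi if\tau_I(\Omega)}}{\sqrt{S_I(f)}}\right].\tag{1}
$$

Here $\Omega$ is the sky location, $\tau_I$ is the arrival delay, and $\mathbf F$ is the real $M\times2$ antenna matrix with rows $\mathbf F_I=(F_I^+,F_I^\times)$. The $z_k$ are independent standard complex normal vectors. The noise-weighted inner product is $\langle a|b\rangle=2\operatorname{Re}\sum_k a_k^\dagger b_k$.

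Write $h(f)$ as a scalar times a polarization vector $p(f)\in\mathbb C^2$, which matters only up to scale. The signal in bin $k$ is then $g_ku_k^\star$, where $u_k^\star$ is a unit vector along $D\mathbf Fp(f_k)$. We call $(g_k)$ the *carrier*. The SNR satisfies $\rho^2=2\sum_k|g_k|^2$. Let $\Pi_k^\star$ be the orthogonal projector onto $u_k^\star$.

### A. Elliptical polarization, $E$

In $E$, the vector $p$ is constant and the carrier is arbitrary. This includes the *BayesWave* elliptical model with any number of wavelets. The four real parameters $\theta=(\Omega,p)$, with $\mathbf Fp\ne0$, determine unit vectors $u_k(\theta)$ and projectors $\Pi_k(\theta)$. A burst with $\mathbf Fp=0$ is represented by $g=0$.

For a general burst, subtracting the best elliptical approximation leaves the squared SNR

$$
\delta^2=\inf_\theta\sum_k|g_k|^2\,\|\Pi_k^\star-\Pi_k(\theta)\|_{\rm F}^2,\tag{2}
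$$

where the norm is the Frobenius norm. The best overlap with $E$ is $(1-\delta^2/\rho^2)^{1/2}$.

### B. Relaxed polarization, $R$ and $R_K$

In $R$, the function $p(f)$ is unrestricted. Between $E$ and $R$ we place the models $R_K$, defined by

$$
p(f)=p+\sum_{j=1}^K\beta_j\phi_j(f)\,p^\perp,\qquad\beta_j\in\mathbb C,\tag{3}
$$

with $p,p^\perp$ orthonormal and the carrier still arbitrary. The functions $1,\phi_1,\dots,\phi_K$ are continuous and linearly independent. If $M=2$, we require that the function $f$ not lie in their complex span. The cosine basis of the band satisfies these conditions.

The parameters are $\vartheta=(\theta,\beta)$, and $\partial_a$ denotes a derivative with respect to one real coordinate. The number $K$ measures the complexity of the polarization change. It is unrelated to the number of wavelets needed for the carrier.

## III. Signal classes

The false-alarm guarantee needs no further assumptions. To compute power we let $n\to\infty$ within the following class.

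**Carriers.** Let $s_k=s\,e(f_k)$, where $e$ is a fixed continuous positive function and $s=s(n)$ is bounded below by a positive constant. This covers a bounded SNR per bin as well as arbitrarily loud signals. Set

$$
\varepsilon=(ns)^{-1/2},\qquad w_k=\frac{s_k}{1+s_k}.
$$

Divide the bins into $J=\lfloor n^{1/3}\rfloor$ consecutive blocks whose sizes differ by at most one. Fix a sequence $\eta_n\to0$ with $n^{1/6}\eta_n\to\infty$. A carrier is *admissible* if every block $B$ satisfies

$$
\Big|\sum_{k\in B}(|g_k|^2-s_k)\Big|\le\eta_n\sum_{k\in B}s_k.\tag{4}
$$

Thus $\varepsilon$ is of order $1/\rho$. The phases and the distribution of energy within each block are arbitrary. The test is given neither $s$ nor $e$.

**Geometry.** We call $\theta_0=(\Omega_0,p_0)$ *regular* under the following conditions.

1. The polarization $p_0$ is not linear, and the rows $\mathbf F_I(\Omega_0)$ are pairwise linearly independent.
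2. If $M=2$, the sites are distinct and $\Omega_0$ is not along their baseline.
3. If $M\ge3$, the sites are not collinear. If they are coplanar, $\Omega_0$ is out of their plane, and at its mirror image $\mathbf F$ has rank two and a different column space.

These conditions amount to the nonvanishing of analytic functions. They therefore hold almost everywhere for any network in which they hold somewhere.

**Polarizations.** A sequence of bursts is *nearly elliptical* at a regular $\theta_0$ if its carriers are admissible and

$$
\Omega=\Omega_0+O(\varepsilon),\qquad p(f)=p_0+\varepsilon\zeta_n(f)\,p_0^\perp,\tag{5}
$$

where the $\zeta_n$ are uniformly bounded and equicontinuous. For these bursts $\delta$ stays bounded, and the overlap with $E$ tends to one.

## IV. $R$ versus $E$

### A. Comparison metrics

For a trial $\theta$, with $\beta=0$, split the data into a fitted carrier and a residual:

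$$
x_k=u_k^\dagger d_k,\qquad r_k=d_k-x_ku_k.
$$

Let $\hat s_B$ be the positive part of the average of $|x_k|^2-1$ over block $B$, and put $\hat w_k=\hat s_B/(1+\hat s_B)$ for $k\in B$. For each of the $4+2K$ real coordinates of $\vartheta$, form the template

$$
v_{a,k}=\hat w_k\,x_k\,(\partial_a\Pi_k)\,u_k.\tag{6}
$$

The data thus supply the waveform in each template. Define three statistics.

- $Z_0=\langle r|r\rangle$ is the residual energy.
- $Z_1$ is the squared norm of the projection of $r$ onto the real span of the four $\theta$ templates.
- $Z_2$ is the increase in that squared norm when the $2K$ templates for $\beta$ are added.

Let $q_\nu(\gamma)$ be the upper $\gamma$ quantile of $\chi^2_\nu$. Choose a false-alarm probability $\alpha$ and a constant $0<\gamma<\alpha/2$. We say that $\theta$ *survives* if

$$
Z_0\le q_{2n(M-1)}(\gamma),\qquad Z_1\le q_4(\gamma),\qquad Z_2\le q_{2K}(\alpha-2\gamma).\tag{7}
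$$

**The test rejects $E$ if no $\theta$ survives.**

**Theorem 1.** *For every elliptical burst, every network and every $n$, the rejection probability is at most $\alpha$.*

*Proof.* At the true $\theta$, we have $x_k=g_k+u_k^\dagger z_k$ and $r_k=(1-\Pi_k)z_k$. Hence $r$ is independent of $x$. With respect to $\langle\cdot|\cdot\rangle$, it is a standard normal vector in a real space of dimension $2n(M-1)$. The templates lie in that space, because $u_k^\dagger(\partial_a\Pi_k)u_k=0$, and they are fixed once $x$ is given.

Conditionally on $x$, the three statistics are therefore chi-squared, with $2n(M-1)$, at most $4$, and at most $2K$ degrees of freedom. The true $\theta$ fails to survive with probability at most $\gamma+\gamma+(\alpha-2\gamma)$. ∎

### B. Elliptical versus slightly nonelliptical bursts

Detectability is governed by a weighted version of Equation (2):

$$
\boxed{\;\Lambda=\inf_\theta\sum_k\frac{s_k^2}{1+s_k}\,\|\Pi_k^\star-\Pi_k(\theta)\|_{\rm F}^2\;}\tag{8}
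$$

The extra factor $w_k$ is the cost of not knowing the waveform. For nearly elliptical bursts with $s\to\infty$, we have $\Lambda=\delta^2+o(1)$.

We also need the part of $\Lambda$ that $R_K$ can represent. On sequences of Hermitian matrices, define $(X,X')=\sum_kw_ks_k\operatorname{tr}X_kX_k'$, with norm $\|\cdot\|$. Let $P_0$ project onto the real span of the $\theta$ derivatives of $\Pi$ at $(\theta_0,0)$, and let $P_K$ project onto the span of all the $\vartheta$ derivatives. Put

$$
\Delta_k=\Pi_k^\star-\Pi_k(\theta_0),\qquad\Lambda_K=\|(P_K-P_0)\Delta\|^2.
$$

Appendix A shows that nearly elliptical bursts satisfy

$$
\Lambda=\|(1-P_0)\Delta\|^2+o(1)=\Lambda_K+\|(1-P_K)\Delta\|^2+o(1).\tag{9}
$$

In particular, $\Lambda_K=\Lambda+o(1)$ for those in $R_K$ with $\vartheta=(\theta_0,0)+O(\varepsilon)$. We call these *local $R_K$ bursts*.

Let $\mathcal P_\nu(\alpha,\lambda)$ be the probability that a chi-squared variable with $\nu$ degrees of freedom and noncentrality $\lambda$ exceeds $q_\nu(\alpha)$.

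**Theorem 2.** *For fixed $K$, $\alpha$ and $\gamma$, along every nearly elliptical sequence,*

$$
\Pr(\text{reject }E)\ge\mathcal P_{2K}(\alpha-2\gamma,\Lambda_K)-o(1).
$$

**Theorem 3.** *Consider any tests, one for each $n$, whose rejection probability is at most $\alpha$ for every elliptical burst.*

*(a) For each regular $\theta_0$ and each $\lambda>0$, there is a sequence of local $R_K$ bursts with $\Lambda\to\lambda$ along which*

$$
\limsup\Pr(\text{reject }E)\le\mathcal P_{2K}(\alpha,\lambda).
$$

*(b) At finite $n$, fix any $\Omega$ and $p(f)$ with $\mathbf Fp(f_k)\neq0$. Let $P$ be the power averaged over independent complex normal carriers with variances $s_k$. If $P\ge\alpha$, then*

$$
P\ln\frac P\alpha+(1-P)\ln\frac{1-P}{1-\alpha}\le\frac\Lambda2.
$$

The proofs are in Appendices B and C. Since $\gamma$ may be arbitrarily small, the best limiting power that can be guaranteed against local $R_K$ bursts is exactly $\mathcal P_{2K}(\alpha,\Lambda)$, as a supremum over tests. The upper bound covers tests that are told the spectrum. It also covers every Bayes factor, with any priors, once its threshold controls false alarms throughout $E$.

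One need not choose $K$ in advance. Using the cosine basis, impose the last condition in Equation (7) for every $K$, at level $(\alpha-2\gamma)/[K(K+1)]$. Theorem 1 persists by the union bound, and Theorem 2 applies to each $K$ at its own level. Cosine polynomials approximate any continuous $\zeta$ uniformly. By Equation (9), a large enough $K$ therefore captures all but an arbitrarily small part of $\Lambda$.

### C. Two versus three or more detectors

An error in $\Omega$ introduces frequency-dependent phases between the detectors, and these can imitate a change of polarization. The next theorem determines when this happens.

For part (b), assume proportional PSDs, $S_I=S/\sigma_I^2$. At a regular $\theta_0$, define

$$
\varpi_I=\frac{\sigma_I^2|\mathbf F_Ip_0|^2}{\sum_L\sigma_L^2|\mathbf F_Lp_0|^2},\qquad t_I=\frac{\mathbf F_Ip_0^\perp}{\mathbf F_Ip_0},\qquad\bar t=\sum_I\varpi_It_I,
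$$

and the network factors

$$
A=\sum_I\varpi_I|t_I-\bar t|^2,\qquad A'=\Big|\sum_I\varpi_I(t_I-\bar t)^2\Big|.
$$

The size of the polarization change is $V=\varepsilon^2\sum_kw_ks_k|\zeta_n(f_k)-\bar\zeta|^2$, where $\bar\zeta$ is the mean with weights $w_ks_k$.

**Theorem 4.** *(a) Suppose three rows of $\mathbf F(\Omega)$ are pairwise independent. If a burst from $\Omega$, with continuous $h$, has the same response across the band as an elliptical burst from any direction, then it is itself elliptical. This fails for two separated detectors, even when $\mathbf F(\Omega)$ is invertible.*

*(b) For proportional PSDs and any nearly elliptical sequence,*

$$
(A-A')V-o(1)\le\Lambda\le2AV+o(1).\tag{10}
$$

*The upper value is the one obtained with $\Omega$ held at its true value. If $M\ge3$, then $A'<A$. If $M=2$, then $A'=A$, and there are sequences with $\Lambda\to0$ and $V$ bounded away from zero.*

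The proof is in Appendix A. It rests on the fact that the points $t_I$ lie on a circle, so any two are collinear and no three are.

With three or more detectors, at least the fraction $\tfrac12(1-A'/A)$ of the nonellipticity survives the sky search, whatever the shape of the polarization change. The identity $A=\sum_{I<L}\varpi_I\varpi_L|t_I-t_L|^2$ also gives

$$
A=\frac{\sum_{I<L}\sigma_I^2\sigma_L^2\,(F_I^+F_L^\times-F_I^\times F_L^+)^2}{\big(\sum_I\sigma_I^2|\mathbf F_Ip_0|^2\big)^2}.\tag{11}
$$

The two LIGO detectors thus have two separate disadvantages. Their near alignment typically makes $A$ small. Having only two sites also makes one form of polarization change invisible.

### D. Comparison with the Bayes factor and application to BBHs

This subsection interprets the theorems using standard approximations. Nothing in the proofs depends on it.

With $N$ wavelets, the *BayesWave* models differ by $2N-2$ parameters [8]. Fix $N\ge2$ and smooth positive priors, and scale the noise down while keeping $\delta$ bounded. The Laplace approximation [15] gives

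$$
\ln\mathcal B_{R,E}=-(2N-2)\ln\rho+O_P(1).\tag{12}
$$

In this approximation the Bayes factor eventually selects $E$, however large the bounded value of $\delta$ is. Offsetting the penalty requires $\delta^2\approx4(N-1)\ln\rho$. The threshold in Theorem 2 grows with neither $N$ nor $\rho$.

As an illustration, take $K=8$ and $\alpha-2\gamma=0.01$. The threshold on $Z_2$ is 32.0, and the mean of its limiting distribution reaches this value at $\Lambda_K=16$. A burst with $\rho=50$, spread evenly over 40–400 Hz in a 4 s segment, has $s_k\approx0.87$ and $w_k\approx0.46$. If it lies in $R_8$, the required residual is $\delta^2\approx34$, or an overlap of about 0.993. An overlap of 0.98 corresponds to $\delta^2=99$. This comparison is only indicative, because the overlaps in Ref. [8] are between noisy reconstructions.

For simple precession, the harmonic expansion of Ref. [2] gives, in the stationary-phase approximation,

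$$
p(f)\propto\begin{pmatrix}(1+\cos^2\iota)/2\\-i\cos\iota\end{pmatrix}+2b\,e^{-i\varphi(f)}\sin\iota\begin{pmatrix}\cos\iota\\-i\end{pmatrix}+O(b^2).
$$

Here $\iota$ is the inclination of the total angular momentum, $\varphi$ is the precession phase, and $b$ is the tangent of half the opening angle. The determinant of the two displayed terms has modulus $b\sin^3\iota$. Dividing by the squared norm of the first term gives

$$
|\varepsilon\zeta|=\frac{4b\sin^3\iota}{1+6\cos^2\iota+\cos^4\iota}+O(b^2).\tag{13}
$$

The modulation of the waveform is of first order in $\sin\iota$, but the change of polarization is of third order. At $\iota=45^\circ$, only $2/51\approx4\%$ of the squared norm of the second term is orthogonal to the first. This is consistent with the observation in Ref. [8] that visibly modulated signals are often fitted well by $E$.

## V. Stokes parameters with $R_K$

The fractional circular and linear polarizations are

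$$
F_{\rm C}(f)=\frac{2\,|\operatorname{Im}(p_+p_\times^*)|}{|p_+|^2+|p_\times|^2},\qquad F_{\rm L}(f)=\sqrt{1-F_{\rm C}(f)^2},
$$

where $p_+$ and $p_\times$ are the components of $p(f)$. Both are determined by $\vartheta$.

Let $\mathcal K$ be a compact set of parameters on which $\mathbf Fp(f)$ never vanishes. Evaluate the statistics of Section IV A at a general $\vartheta\in\mathcal K$, and define

$$
\mathcal C=\{\vartheta\in\mathcal K:\ Z_0\le q_{2n(M-1)}(\gamma),\ \ Z_1+Z_2\le q_{4+2K}(\alpha-\gamma)\}.
$$

The ranges of $F_{\rm C}(f)$ and $F_{\rm L}(f)$ over $\mathcal C$ form the confidence bands. Put

$$
\Gamma_{ab}=\varepsilon^2(\partial_a\Pi,\partial_b\Pi),\tag{14}
$$

evaluated at $(\theta_0,0)$. Appendix C shows that $\Gamma/\varepsilon^2$ is the Fisher matrix for Gaussian carriers.

**Theorem 5.** *(a) For every burst in $R_K$ with parameter $\vartheta^\star\in\mathcal K$, the bands cover the true fractional polarizations at all frequencies simultaneously, with probability at least $1-\alpha$.*

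*(b) The distribution of $\mathcal C$ does not depend on the phases of the $g_k$.*

*(c) Let $M\ge3$, and let $\mathcal K$ contain a neighborhood of a regular $(\theta_0,0)$. For local $R_K$ bursts there is a random $\hat\vartheta$ such that $\Gamma^{1/2}(\hat\vartheta-\vartheta^\star)/\varepsilon$ is asymptotically standard normal and, uniformly over $\vartheta\in\mathcal C$,*

$$
\varepsilon^{-2}(\vartheta-\hat\vartheta)^T\Gamma(\vartheta-\hat\vartheta)\le q_{4+2K}(\alpha-\gamma)+o_P(1).
$$

Part (a) follows by applying the proof of Theorem 1 at $\vartheta^\star$. Parts (b) and (c) are proved in Appendix B. Part (b) is an exact counterpart of the insensitivity to morphology reported in Ref. [8]. At a given sky location and polarization, a chirp and an impulse with the same power spectrum yield identically distributed bands.

## VI. Conclusions

Slight nonellipticity can be tested with a guaranteed false-alarm probability, without knowing the waveform or the sky location. For a polarization change with $K$ complex modes, the best power that can be guaranteed asymptotically is $\mathcal P_{2K}(\alpha,\Lambda)$, and the test in Equation (7) approaches it. A third nonaligned detector removes a degeneracy that two detectors cannot resolve at any SNR.

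The results have limits. They assume Gaussian noise, known PSDs and exact calibration. The guarantee concerns a search over all $\theta$, so a numerical implementation must not miss surviving points. Theorem 2 is asymptotic, and we have run no injections or direct comparison with *BayesWave*.

Optimality here means worst-case optimality over carriers. A method tuned to particular waveforms may recover some of the gap between $\Lambda$ and $\delta^2$. Such tuning is compatible with Theorem 1, whose proof allows $\hat w_kx_k$ to be replaced by any reconstruction computed from $x$, including a wavelet fit.

## Appendix A: Geometry of the network response

At a regular point, put $c_I=\mathbf F_I(\Omega_0)p_0$. Since $p_0$ is not linear, its real and imaginary parts span $\mathbb R^2$. Two facts follow.

- Any two of the $c_I$ are linearly independent over $\mathbb R$. In particular, none vanishes.
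- The $t_I$ are distinct points of a circle, so no three are collinear. Indeed, they are images of distinct points of the real projective line under an invertible Möbius map with no pole on that line.

Suppose the entries of a vector undergo small relative changes $\ell_I$. To leading order, its projector changes by

$$
\|\delta\Pi\|_{\rm F}^2=2\operatorname{Var}\ell=2\Big[\sum_I|u_I|^2|\ell_I|^2-\Big|\sum_I|u_I|^2\ell_I\Big|^2\Big],\tag{A1}
$$

where $u$ is the normalized vector. For a sky displacement $\delta\Omega$ and a polarization displacement $\xi(f)p_0^\perp$, Equation (1) gives

$$
\ell_I(f)=2\pi if\,\delta\tau_I+\kappa_I+\xi(f)\,t_I,\qquad\kappa_I=\frac{(\delta\mathbf F_I)p_0}{c_I}.\tag{A2}
$$

**Coordinates for two detectors.** If $M=2$, the projectors depend on $\theta$ only through the invariants $\tau_2-\tau_1$ and $\mathbf F_2p/\mathbf F_1p$. Suppose these are close to their values at $\theta_0$. Then $\Omega$ is off the baseline and the ratio is nonreal, so $\mathbf F$ is invertible.

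By Equation (A2), the $\theta$ derivatives then generate exactly the functions $\ell_2-\ell_1\in i\mathbb Rf+\mathbb C$. The $\beta$ derivatives generate the complex span of the $\phi_j$. Hence all three statistics depend only on the invariants.

For local arguments with $M=2$, we therefore restrict $\Omega$ to a curve through $\Omega_0$ along which $\tau_2-\tau_1$ has nonzero derivative. Then $\theta$ has three coordinates, and convergence of $\theta$ means convergence of the invariants.

**Lemma 1.** *At a regular point:*

*(i) If $n^{-1}\sum_k\|\Pi_k(\theta_n)-\Pi_k(\theta_0)\|_{\rm F}^2\to0$, then $\theta_n\to\theta_0$.*

*(ii) For large $n$, the eigenvalues of $\Gamma$ are bounded above and away from zero.*

*(iii) Equation (9) holds.*

*Proof.* (i) Pass to a subsequence on which $\Omega_n\to\Omega'$ and the normalized vectors $\mathbf F(\Omega_n)p_n$ converge to some $c'$. By convergence of Riemann sums and continuity, $D(f,\Omega')c'$ is parallel to $D(f,\Omega_0)c$ throughout the band. No $c_I$ vanishes, so the relative delays agree and $c'\propto c$. This settles $M=2$.

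For $M\ge3$, the direction $\Omega'$ must be $\Omega_0$ or its mirror image. In either case $\mathbf F(\Omega')$ has rank two, so its complex range contains $c$. Its real column space then contains $\operatorname{Re}c$ and $\operatorname{Im}c$, which span the column space of $\mathbf F(\Omega_0)$. Regularity excludes the mirror image. Injectivity of $\mathbf F(\Omega_0)$ gives $p_n\to p_0$.

(ii) Write $G_{ab}(f)=\operatorname{tr}(\partial_a\Pi\,\partial_b\Pi)$, so that $\Gamma=n^{-1}\sum_kw_ke(f_k)G(f_k)$. The scalar weights are bounded above and away from zero. It suffices to show that $\int G\,df$ has no null vector. For a null vector, Equation (A1) makes $\ell_I(f)$ independent of $I$ at every $f$.

If $M\ge3$, take real parts at two frequencies. Then $\operatorname{Re}\{[\xi(f)-\xi(f')]t_I\}$ is independent of $I$. The $t_I$ are not collinear, so $\xi$ is constant and $\delta\beta=0$. The slope in $f$ now shows that all $\delta\tau_I$ are equal. Regularity gives $\delta\Omega=0$, hence $\kappa_I=0$, and finally $\xi=0$.

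If $M=2$, the same conclusion follows from $\ell_2-\ell_1=0$ and the linear independence of $f,1,\phi_1,\dots,\phi_K$.

(iii) Since $\|\Delta\|=O(1)$, approximate minimizers in Equation (8) satisfy $\|\Pi(\theta)-\Pi(\theta_0)\|=O(1)$. They converge to $\theta_0$ by (i). By (ii) and Taylor's theorem, they lie within $O(\varepsilon)$ of it. Linearizing $\Pi(\theta)$ there causes an error $O(\varepsilon^2)$ per bin, hence $O(\varepsilon)$ in the norm $\|\cdot\|$. Linear least squares gives Equation (9). ∎

**Proof of Theorem 4(a).** The three rows satisfy a relation $\sum_I\omega_I\mathbf F_I(\Omega)=0$ with every $\omega_I\ne0$. Equality of the responses means that

$$
\mathbf F_I(\Omega)h(f)=c_I'\,e^{2\pi if\chi_I}\,\psi(f)
$$

for constants $c_I'$, delay differences $\chi_I$ and a scalar function $\psi$. If $h\ne0$, then $\psi$ is nonzero on an interval, and on that interval $\sum_I\omega_Ic_I'e^{2\pi if\chi_I}=0$.

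Distinct exponentials are linearly independent. Each value of $\chi_I$ among the terms with $c_I'\ne0$ must therefore occur at least twice. There are only three terms, so only one value occurs. The three responses are thus a constant vector times one scalar function. The three rows have rank two, so the same is true of $h$.

For two detectors, take an elliptical burst seen by both, from a direction with a different relative delay. Apply $\mathbf F(\Omega)^{-1}D(f,\Omega)^{-1}$ to its response. The result is a burst from $\Omega$ with the same response. Its ratio $\mathbf F_2h/\mathbf F_1h$ varies with $f$, so it is nonelliptical. ∎

**Proof of Theorem 4(b).** For proportional PSDs, the weights in Equation (A1) equal $\varpi_I$ at every frequency. By Lemma 1(iii), up to $o(1)$, $\Lambda$ is the minimum of $2\sum_kw_ks_k\operatorname{Var}\ell(f_k)$. Here $\xi=\varepsilon(\zeta_n-\bar\zeta)+\xi_0$, and the minimum is over the constant $\xi_0$ and the displacement $\delta\Omega$ between the true and trial directions. With $\delta\Omega=0$, the minimum is $2AV$.

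For the lower bound, use $\operatorname{Var}\ell\ge\operatorname{Var}\operatorname{Re}\ell$, which removes the delays. What remains is a frequency-independent vector plus $\varepsilon\operatorname{Re}[(\zeta_n-\bar\zeta)t_I]$. The latter has weighted mean zero over frequency. The cross term therefore vanishes in the sum, and dropping the constant vector can only reduce it. For any complex $z$,

$$
2\operatorname{Var}\operatorname{Re}(zt)=|z|^2A+\operatorname{Re}\Big[z^2\sum_I\varpi_I(t_I-\bar t)^2\Big]\ge|z|^2(A-A').
$$

Summing over bins proves Equation (10).

By the triangle inequality, $A'=A$ exactly when the $t_I$ are collinear. This holds for $M=2$ and fails for $M\ge3$. For $M=2$, take $\zeta(f)$ to be a real multiple of $if/(t_2-t_1)$. A choice of relative delay and of $\xi_0$ then cancels $\ell_2-\ell_1$ identically, so $\Lambda\to0$. ∎

## Appendix B: Power and confidence regions

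Throughout, $C$ denotes constants independent of $n$, and $m\approx n/J$ is the block size. Equation (4) implies

$$
\varepsilon^2\sum_k(|g_k|^2-s_k)\,\psi(f_k)\to0,\tag{B1}
$$

uniformly over any bounded equicontinuous family of functions $\psi$. To see this, replace $\psi$ by a constant on each block.

**Lemma 2.** *Let $X_k(\theta)$ be deterministic Hermitian matrices on a fixed closed ball, whose derivatives of every order are bounded uniformly in $k$ and $n$. For any set $B$ of bins,*

$$
\mathbb E\sup_\theta\Big|\sum_{k\in B}\big(d_k^\dagger X_kd_k-\mathbb E\,d_k^\dagger X_kd_k\big)\Big|^2\le C\sum_{k\in B}(1+|g_k|^2).
$$

*Proof.* The terms are independent, with variances $\operatorname{tr}X_k^2+2|g_k|^2|X_ku_k^\star|^2$. This proves the bound at each fixed $\theta$, both for the sum and for each of its derivatives. Sobolev's inequality bounds the squared supremum of a function on a ball by a constant times the sum of the squared $L^2$ norms of finitely many derivatives. Take expectations. ∎

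The lemma extends to compact parameter sets by a finite cover.

Define $Y_a=\langle v_a|r\rangle$ and $H_{ab}=\langle v_a|v_b\rangle$. With $\upsilon=(\partial_a\Pi)u$, we have $\partial_a\Pi=\upsilon u^\dagger+u\upsilon^\dagger$ and $u^\dagger\upsilon=0$. Consequently,

$$
Y_a=\sum_k\hat w_k\,d_k^\dagger(\partial_a\Pi_k)d_k,\qquad H_{ab}=\sum_k\hat w_k^2|x_k|^2\operatorname{tr}(\partial_a\Pi_k\,\partial_b\Pi_k).\tag{B2}
$$

When $H$ is invertible,

$$
Z_1=Y_\theta^TH_{\theta\theta}^{-1}Y_\theta,\qquad Z_2=Y^TH^{-1}Y-Z_1,\tag{B3}
$$

where the subscript selects the $\theta$ coordinates.

**Proof of Theorem 2.** Put $\mu_a=\varepsilon(\partial_a\Pi,\Delta)$. Both $\mu$ and $\Gamma$ are bounded, so it suffices to argue along subsequences on which they converge.

*Step 1: Survivors approach $\theta_0$.* The projectors are smooth functions of the delays and of the unit vector along $\mathbf Fp$. These range within a compact set. Lemma 2 gives, uniformly over all $\theta$,

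$$
Z_0=2n(M-1)+\sum_k|g_k|^2\|\Pi_k^\star-\Pi_k(\theta)\|_{\rm F}^2+O_P(1/\varepsilon).
$$

The threshold on $Z_0$ is $2n(M-1)+O(\sqrt n)$. For every survivor, $\varepsilon^2$ times the displayed sum is therefore $O_P(\varepsilon)$. Now apply $\Delta_k=O(\varepsilon)$, Equation (B1) and Lemma 1(i). There is a deterministic sequence $a_n\to0$ such that all survivors satisfy $|\theta-\theta_0|\le a_n$, with probability tending to one.

*Step 2: The weights converge.* On a small fixed ball around $\theta_0$, define

$$
s_B(\theta)=\frac1{|B|}\sum_{k\in B}|g_k|^2\operatorname{tr}[\Pi_k^\star\Pi_k(\theta)],\qquad w_B(\theta)=\frac{s_B(\theta)}{1+s_B(\theta)}.
$$

On this ball, $s_B/s$ is bounded above and away from zero and has bounded derivatives. Hence $w_B$ has uniformly bounded derivatives of every order.

The block average of $|x_k|^2-1$ has expectation $s_B(\theta)$. Let $sE_B$ be the supremum over the ball of its absolute deviation from this expectation. Lemma 2 gives

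$$
\mathbb E E_B^2\le\frac C{ms},\qquad\mathbb E\max_BE_B^2\le CJ^2\varepsilon^2\to0.\tag{B4}
$$

Moreover, $|\hat w_k-w_B(\theta)|\le|\hat s_B-s_B|/(1+s_B)\le CE_B$. For $|\theta-\theta_0|\le a_n$ and $k\in B$, Equation (4) gives $s_B(\theta)/s_k\to1$ uniformly. Thus $\hat w_k=w_k+o_P(1)$ uniformly.

In the expression for $H$, replace the trace by a constant on each block and use $w_k^2(1+s_k)=w_ks_k$. This gives

$$
\varepsilon^2H(\theta)=\Gamma+o_P(1),\tag{B5}
$$

uniformly for $|\theta-\theta_0|\le a_n$.

*Step 3: The score is asymptotically linear.* Let $N_{Ba}(\theta)$ be the centered part of $\sum_{k\in B}d_k^\dagger(\partial_a\Pi_k)d_k$. Lemma 2 gives $\mathbb E\sup|N_{Ba}|^2\le Cms$. By Equation (B4) and the Cauchy–Schwarz inequality,

$$
\mathbb E\Big[\varepsilon\sum_BE_B\sup_\theta|N_{Ba}|\Big]\le CJ\varepsilon\to0.
$$

The centered parts therefore contribute $X(\theta)+o_P(1)$ to $\varepsilon Y$, where $X(\theta)=\varepsilon\sum_Bw_B(\theta)N_B(\theta)$. By Lemma 2, the gradient of $X$ is uniformly $O_P(1)$. Hence $X(\theta)=X(\theta_0)+o_P(1)$ for $|\theta-\theta_0|\le a_n$.

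The vector $X=X(\theta_0)$ is a sum of independent centered terms. Its covariance is

$$
\varepsilon^2\sum_kw_B(\theta_0)^2\Big[G_{ab}(f_k)+2|g_k|^2\operatorname{Re}\big(u_k^{\star\dagger}\,\partial_a\Pi_k\,\partial_b\Pi_k\,u_k^\star\big)\Big].
$$

The bracket equals $(1+|g_k|^2)[G_{ab}(f_k)+O(\varepsilon)]$. By Equation (B1), the covariance is $\Gamma+o(1)$. The sum of the fourth moments is at most

$$
C\varepsilon^4\sum_k(1+|g_k|^2)^2\le C\varepsilon^2ms\le C/J\to0,
$$

because Equation (4) bounds each $|g_k|^2$ by $Cms$. By Lyapunov's theorem, $X$ is asymptotically $N(0,\Gamma)$.

Since $\operatorname{tr}\partial_a\Pi=\operatorname{tr}(\Pi\,\partial_a\Pi)=0$, the remaining contribution to $\varepsilon Y_a$ is

$$
\varepsilon\sum_k\hat w_k|g_k|^2\operatorname{tr}\{[\Pi_k^\star-\Pi_k(\theta)]\,\partial_a\Pi_k(\theta)\}.
$$

Write $(\theta,0)=(\theta_0,0)+\varepsilon y$. Taylor's theorem gives

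$$
\Pi_k^\star-\Pi_k(\theta)=\Delta_k-\varepsilon\sum_by_b\,\partial_b\Pi_k(\theta_0)+O(\varepsilon a_n|y|).
$$

As a function of frequency, $\Delta/\varepsilon$ is bounded and equicontinuous. Equation (B1) therefore yields the uniform expansion

$$
\varepsilon Y(\theta)=X+\mu-\Gamma y+o_P(1+|y|).\tag{B6}
$$

*Step 4: The nuisance parameters cancel.* By Equations (B3) and (B5), the condition on $Z_1$ bounds $\varepsilon Y_\theta$. Equation (B6) and Lemma 1(ii) then give $y=O_P(1)$, uniformly over survivors.

Consider the quadratic form $\mathcal Q(z)=z^T\Gamma^{-1}z-z_\theta^T\Gamma_{\theta\theta}^{-1}z_\theta$. It is unchanged by $z\mapsto z-\Gamma y$ whenever $y$ has only $\theta$ components. Uniformly over survivors, therefore,

$$
Z_2=\mathcal Q(X+\mu)+o_P(1).
$$

The form $\mathcal Q(z)$ is the squared norm of a rank-$2K$ orthogonal projection of $\Gamma^{-1/2}z$. Also $\mathcal Q(\mu)=\|P_K\Delta\|^2-\|P_0\Delta\|^2=\Lambda_K$. Thus $\mathcal Q(X+\mu)$ is asymptotically chi-squared with $2K$ degrees of freedom and noncentrality $\Lambda_K$.

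If $\mathcal Q(X+\mu)$ exceeds $q_{2K}(\alpha-2\gamma)$ by a fixed margin, there is no survivor, except on an event of vanishing probability. Letting the margin tend to zero proves the theorem. ∎

**Proof of Theorem 5(b).** The weights, $Z_0$, $Y$ and $H$ depend on the data only through the matrices $d_kd_k^\dagger$. So does $Z_1+Z_2=Y^TH^+Y$, where $H^+$ is the pseudoinverse. By the circular symmetry of the noise, the joint law of these matrices does not depend on the phases of the $g_k$. ∎

**Proof of Theorem 5(c).** First suppose that some $\vartheta\in\mathcal K$ has the same projectors as $(\theta_0,0)$ throughout the band. Any three rows of its antenna matrix satisfy a nontrivial real relation with coefficients $\omega_I$. Hence

$$
\sum_I\omega_Ic_I\,e^{2\pi if[\tau_I(\Omega_0)-\tau_I(\Omega)]}=0.
$$

Terms with different exponents must cancel separately. A group of one or two terms cannot cancel nontrivially, since any two $c_I$ are independent over $\mathbb R$. So all relative delays agree, and $c$ lies in the range of $\mathbf F(\Omega)$. As in Lemma 1(i), $\Omega=\Omega_0$ and $p(f)\propto p_0$. This forces $\vartheta=(\theta_0,0)$.

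By compactness, Step 1 now holds on $\mathcal K$. Steps 2 and 3 apply unchanged with $\vartheta=(\theta_0,0)+\varepsilon y$ as the trial point. Writing $\vartheta^\star=(\theta_0,0)+\varepsilon y^\star$, we have $\mu=\Gamma y^\star+o(1)$. The condition on $Z_1+Z_2$ gives $y=O_P(1)$. Equations (B5) and (B6) then give

$$
Z_1+Z_2=(y-\hat y)^T\Gamma(y-\hat y)+o_P(1),\qquad\hat y=y^\star+\Gamma^{-1}X.
$$

Take $\hat\vartheta=(\theta_0,0)+\varepsilon\hat y$. ∎

## Appendix C: Bounds for arbitrary tests

Draw the $g_k$ independently from centered circular complex normal distributions with variances $s_k$. Then $d_k$ is complex normal with covariance $1+s_k\Pi_k$. Its determinant is $1+s_k$, and its inverse is $1-w_k\Pi_k$. The log likelihood ratio between projector sequences $\Pi'$ and $\Pi$ is exactly

$$
\sum_kw_k\,d_k^\dagger(\Pi_k'-\Pi_k)d_k.\tag{C1}
$$

For $\Pi=\Pi(\theta)$, the distribution is a mixture of elliptical bursts. Every test considered in Theorem 3 rejects under it with probability at most $\alpha$.

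**Proof of Theorem 3(a).** Take $\Pi=\Pi(\theta_0)$, and let $\Pi'$ have parameter $(\theta_0,0)+\varepsilon y$ with $y$ bounded. Expand Equation (C1) in $y$ under the null distribution.

- The linear coefficient is $X_a=\varepsilon\sum_kw_kd_k^\dagger(\partial_a\Pi_k)d_k$. It has mean zero and covariance exactly $\Gamma$, which identifies the Fisher matrix. Each summand has fourth moment $O(\varepsilon^4s^2)=O(n^{-2})$, so $X$ is asymptotically normal.
- The Hessian is $\varepsilon^2\sum_kw_kd_k^\dagger(\partial_a\partial_b\Pi_k)d_k$. Differentiating $\operatorname{tr}(\Pi\,\partial_a\Pi)=0$ shows that its mean is $-\Gamma_{ab}$. Its variance is $O(\varepsilon^4ns^2)=O(1/n)$.
- The remainder is $O(\varepsilon^3\sum_k|d_k|^2)=O_P(\varepsilon)$.

Thus the log likelihood ratio is $y^TX-\tfrac12y^T\Gamma y+o_P(1)$, uniformly for bounded $y$.

Choose $y$ uniformly on the sphere $y^T\Gamma y=\lambda$ within the $2K$-dimensional subspace that is $\Gamma$-orthogonal to the $\theta$ directions. By Equation (9), these alternatives have $\Lambda=\lambda+o(1)$ uniformly. The likelihood ratio $L_n$ of their mixture converges in distribution to

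$$
L=e^{-\lambda/2}\int e^{\sqrt\lambda\,\omega\cdot\mathbf z}\,d\omega.
$$

Here $\mathbf z$ is standard normal in $\mathbb R^{2K}$, and $d\omega$ is the uniform probability measure on the unit sphere. The function $L$ increases strictly with $|\mathbf z|$. Let $L_*$ be its value at $|\mathbf z|^2=q_{2K}(\alpha)$.

For a test with rejection function $T\in[0,1]$, the power averaged over the mixture satisfies

$$
\mathbb E_0(TL_n)\le L_*\alpha+\mathbb E_0(L_n-L_*)_+=L_*\alpha+1-\mathbb E_0\min(L_n,L_*).
$$

The last function is bounded and continuous, so the right side converges to

$$
L_*\alpha+\mathbb E(L-L_*)_+=\mathbb E\big[L\,\mathbf 1_{L>L_*}\big]=\mathcal P_{2K}(\alpha,\lambda).
$$

Finally, by Chebyshev's inequality, the Gaussian carrier violates Equation (4) with probability at most $CJ/(m\eta_n^2)\to0$. For each $n$, some $y$ on the sphere and some deterministic admissible carrier therefore give power at most $\mathcal P_{2K}(\alpha,\lambda)+o(1)$. These form the required sequence. ∎

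**Proof of Theorem 3(b).** Take $\Pi'=\Pi^\star$ and $\Pi=\Pi(\theta)$. The expectation of Equation (C1) under the alternative is the Kullback–Leibler divergence,

$$
\sum_kw_ks_k\big[1-\operatorname{tr}\Pi_k^\star\Pi_k(\theta)\big]=\tfrac12\sum_kw_ks_k\|\Pi_k^\star-\Pi_k(\theta)\|_{\rm F}^2.
$$

Reducing the data to a binary decision cannot increase this divergence. For $P\ge\alpha$, the binary divergence is smallest when the null rejection probability equals $\alpha$. Taking the infimum over $\theta$ proves the claim. ∎
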